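# Exact linear response near the Dirac points in the strongly coupled bosonic Mott insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear response of bosonic Mott insulators on lattices with Dirac points has so far been calculated in the Gaussian approximation, which predicts that absorption vanishes at the frequency $\omega=U$. We obtain the exact strong-coupling spectrum in closed form, for any two-sublattice hopping and any modulation of it. We prove that it describes the full Bose-Hubbard model at every resolution coarser than $J^2/U$, uniformly in the system size. The interband selection rule of the Gaussian theory survives, but its line shape can fail qualitatively. For isotropic amplitude modulation the dip at $\omega=U$ is replaced by a peak $1/(|\nu|\ln^2|\nu|)$, where $\nu=(\omega-U)/J$. After the Dirac points merge, the peak becomes an isolated line. A single Brillouin-zone average decides between dip and peak. For the conductivity this average is the mean Berry connection, so the brick-wall lattice has a singular interband response which the honeycomb lattice lacks.

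## I. INTRODUCTION

Periodic modulation of an optical lattice is a standard probe of the Bose-Hubbard model (BHM). Amplitude modulation measures the kinetic energy correlations [1,2], and phase modulation measures the conductivity [3]. In the Mott insulator (MI) both create particle-hole pairs with energy close to the interaction $U$. The structure of this absorption band is richer when the lattice has Dirac points, which can be produced by geometry [4] or by a gauge field [5].

Such lattices were studied by Sajna, Polak and Micnas [6], by Grygiel, Patucha and Zaleski [7], and by Sajna [8], whose work is our starting point. Reference [8] treats the honeycomb, brick-wall and staggered flux lattices. It finds that interband transitions dominate the conductivity near $\omega=U$, and that they are absent for isotropic amplitude modulation. Both spectra vanish at $\omega=U$.

These results come from a Gaussian action, in which the particle and the hole propagate independently. In the BHM they cannot share a site, and this constraint does not weaken as $J/U\to0$. In one dimension it was included by Iucci *et al.* [9] and, to sixth order in the hopping, by zu Münster *et al.* [10]. The former give no line shape in higher dimensions, and the latter leave the two-dimensional case open.

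In this work we solve the constrained problem for the whole class of lattices of Ref. [8], and we bound its difference from the many-body spectrum. The constraint acts as a vacancy in the relative coordinate of the pair. A vacancy in graphene is known to produce a quasilocalized zero mode [11] and a $1/(|E|\ln^2|E|)$ term in the density of states [12]. We show that this singularity appears in the absorption of a *clean* MI, and we determine which probes see it.

Sections II A and II B define the model and the lattices. Sections II C and II D contain the general results. They are applied to the conductivity in Sec. II E and to amplitude modulation in Sec. II F. Section III is a summary, and the longer proofs are in the Appendix.

## II. METHODS AND RESULTS

### A. Model and response function

We place $nN$ bosons on a two-dimensional periodic lattice of $N$ sites, with integer $n\ge1$ and no cutoff on the occupations. Up to a constant, the Hamiltonian is

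$$H=UD+JT,\qquad D=\tfrac12\sum_i(n_i-n)^2,\qquad T=\sum_{ij}t_{ij}b_i^\dagger b_j .\tag{1}$$

We set $\hbar=k_B=1$ and write $\epsilon=J/U$ and $c=2n+1$. The system is in its Gibbs state at temperature $\Theta\ge0$, with energies $E_a$ and weights $p_a$. The probe couples to $V=\sum_{ij}v_{ij}b_i^\dagger b_j$. The absorbed power is proportional to $\omega S(\omega)$, where

$$S(\omega)=\frac{\pi}{N}\sum_{a,b}(p_a-p_b)\,|\langle b|V|a\rangle|^2\,\delta(\omega-E_b+E_a).\tag{2}$$

We describe it by the positive measure

$$M(d\nu)=\frac{\omega S(\omega)\,d\omega}{\pi n(n+1)U},\qquad \omega=U+J\nu>0 .\tag{3}$$

### B. Lattices with staggered symmetry

The matrices $t$ and $v$ are Hermitian, translation invariant and of finite range. The unit cell has two sites, $A$ and $B$, and both matrices connect only $A$ to $B$. The Bloch form of $t$ is

$$F(\mathbf k)=\begin{pmatrix}0&f\\ \bar f&0\end{pmatrix},\qquad f(\mathbf k)=\sum_{\boldsymbol\delta}t_{\boldsymbol\delta}e^{i\mathbf k\cdot\boldsymbol\delta}=|f|e^{i\theta},\tag{4}$$

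where $\boldsymbol\delta$ are the bond vectors, and we put $\theta=0$ where $f=0$. The function $v(\mathbf k)$ is defined in the same way.

Isotropic amplitude modulation corresponds to $v=f$. The conductivity corresponds to $v=\partial_{k_a}f$, with $\operatorname{Re}\sigma_{aa}=e_{\rm eff}^2J^2S(\omega)/(a_0\omega)$, where $a_0$ is the area per site and $e_{\rm eff}$ is the effective charge.

Up to an irrelevant sign, our examples are

$$\begin{aligned}
f^{\rm bw}&=2\cos k_x+\lambda e^{-ik_y},\\
f^{\rm hc}&=2\cos(\sqrt3k_x/2)\,e^{ik_y/2}+\lambda e^{-ik_y},\\
f^{\rm flux}&=2\left(e^{i\phi/4}\cos k_x+e^{-i\phi/4}\cos k_y\right),\qquad 0<\phi\le\pi .
\end{aligned}\tag{5}$$

For $\lambda=1$ these are the lattices of Ref. [8]. Increasing $\lambda$ moves the two Dirac points until they merge at $\lambda=2$ [4].

We denote the Brillouin-zone average by $\langle\cdot\rangle_{\mathbf k}$. The local Green function and the density of states are

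$$g(z)=\Big\langle\frac{z}{z^2-|f|^2}\Big\rangle_{\mathbf k},\qquad \rho(E)=-\frac1\pi\operatorname{Im}g(E+i0).\tag{6}$$

We call the lattice a *Dirac lattice* if $f$ has zeros $\mathbf K$, and at each of them $\mathcal J_{\mathbf K}=|\operatorname{Im}(\partial_{k_x}\bar f\,\partial_{k_y}f)|\neq0$. Then $\rho(E)\simeq\kappa|E|$ with $\kappa=\pi|{\rm BZ}|^{-1}\sum_{\mathbf K}\mathcal J_{\mathbf K}^{-1}$. For the lattices (5),

$$\kappa^{-1}=\pi\lambda\sqrt{4-\lambda^2}\quad(\text{bw, hc};\ 0<\lambda<2),\qquad \kappa^{-1}=4\pi\sin(\phi/2)\quad(\text{flux}).\tag{7}$$

### C. Linear response kernel with the particle-hole constraint

Let $X_{ij}$ be the amplitude for an extra boson at $i$ and a hole at $j$, so that $X_{ii}=0$. The particle hops with amplitude $(n+1)t$ and the hole with amplitude $nt$. This defines the operator

$$LX=\text{off-diagonal part of }L_0X,\qquad L_0X=(n+1)\,tX+n\,Xt .\tag{8}$$

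It is self-adjoint on matrices with zero diagonal, for the product $\langle X,X'\rangle=N^{-1}\operatorname{Tr}X^\dagger X'$. Let $m$ be the spectral measure of $L$ in the vector $X=v$. We first calculate $m$ and then compare it with $M$.

For translation-invariant $X$ we expand $X(\mathbf k)$ in the identity and the rotated Pauli matrices

$$\tau_x=\begin{pmatrix}0&e^{i\theta}\\e^{-i\theta}&0\end{pmatrix},\qquad \tau_z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\tau_y=i\tau_x\tau_z .$$

Then $F=|f|\tau_x$. The probe is $w_\parallel\tau_x-w_\perp\tau_y$, with real functions defined by

$$w_\parallel+iw_\perp=v\,e^{-i\theta}.\tag{9}$$

The operator $L_0$ has two invariant channels:

- In the intraband channel it exchanges $1$ and $\tau_x$, with amplitude $c|f|$.
- In the interband channel it exchanges $\tau_z$ and $-i\tau_y$, with amplitude $|f|$.

The constraint $X_{ii}=0$ removes the two $\mathbf k$-independent vectors $1$ and $\tau_z$. One lies in each channel, so *the constraint does not mix the channels*.

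In each channel the removed vector is $e=(1,0)$ and, up to a phase, the probe is $u=(0,w)$. With $R_0=(z-L_0)^{-1}$, the Schur complement formula gives

$$\langle u,(z-L)^{-1}u\rangle=\langle u,R_0u\rangle-\frac{\langle u,R_0e\rangle\langle e,R_0u\rangle}{\langle e,R_0e\rangle}.$$

Therefore

$$\int\frac{m(d\nu)}{z-\nu}=\frac1c\,G_{w_\parallel}\!\Big(\frac zc\Big)+G_{w_\perp}(z),\tag{10}$$

where

$$G_w(z)=\Big\langle\frac{z\,w^2}{z^2-|f|^2}\Big\rangle_{\mathbf k}-\frac{h_w(z)^2}{g(z)},\qquad h_w(z)=\Big\langle\frac{w\,|f|}{z^2-|f|^2}\Big\rangle_{\mathbf k}.\tag{11}$$

Up to normalization, the first term of $G_w$ is the small-$J/U$ limit of the Gaussian kernel of Ref. [8]. The weights $w_\parallel^2$ and $w_\perp^2$ are called $\Gamma_{uu}$ and $\Gamma_{ul}$ there. The second term is the missing vertex correction, and it contains no small parameter.

**Theorem 1.** *There are constants $C$ and $\epsilon_0>0$, depending only on $n$, $t$ and $v$, with the following property. For $\epsilon\le\epsilon_0$, for $\Theta\le U/[16\ln(1/\epsilon)]$, for every $N$ and every real $s$,*

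$$\left|\int e^{is\nu}M(d\nu)-\int e^{is\nu}m(d\nu)\right|\le C\epsilon\,(1+|s|).\tag{12}$$

*Here $m$ is given by Eqs. (10) and (11), with averages over the wave vectors of the finite lattice.*

The proof is in Appendix A. It covers the ground state, and also temperatures much larger than $J$.

The order of the error is optimal. For decoupled dimers ($f=v=1$, $n=1$, $\Theta=0$), Eq. (10) gives a line at $\nu=0$. The exact line is at $\omega=\sqrt{U^2+16J^2}$, that is at $\nu\simeq8\epsilon$.

To express the theorem in frequency, consider the weight seen at $\omega=U$ with Lorentzian resolution $J\eta$,

$$\Phi_M(\eta)=\int\frac{\eta^2}{\eta^2+\nu^2}\,M(d\nu).$$

Integrating Eq. (12) against $\frac\eta2e^{-\eta|s|}$ gives

$$|\Phi_M(\eta)-\Phi_m(\eta)|\le C\epsilon\,(1+1/\eta).\tag{13}$$

The same bound holds for a Lorentzian centered at any other frequency. Thus Eq. (10) describes the BHM at all resolutions $J\eta\gg J^2/U$.

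Since $m$ is even, Eq. (10) at $z=i\eta$ gives $\Phi_m(\eta)=\Phi_{w_\parallel}(\eta/c)+\Phi_{w_\perp}(\eta)$, where

$$\Phi_w(\eta)=\Big\langle\frac{\eta^2w^2}{\eta^2+|f|^2}\Big\rangle_{\mathbf k}+\frac{1}{\Gamma(\eta)}\Big\langle\frac{w|f|}{\eta^2+|f|^2}\Big\rangle_{\mathbf k}^2,\qquad\Gamma(\eta)=\Big\langle\frac1{\eta^2+|f|^2}\Big\rangle_{\mathbf k}.\tag{14}$$

From now on we take $N\to\infty$ first. The sums become integrals, and Eq. (13) holds for every limit point of $\Phi_M$.

### D. Response at the Dirac frequency

The behavior at $\omega=U$ is governed by one complex number,

$$\zeta=\Big\langle\frac{v}{f}\Big\rangle_{\mathbf k}.\tag{15}$$

Its real part belongs to the intraband channel and its imaginary part to the interband channel. We write $m(\nu)$ for the density of $m$.

**Proposition 2.**

*(a) On a Dirac lattice with $\zeta\ne0$,*

$$m(\nu)\sim\frac{|\zeta|^2}{4\kappa\,|\nu|\ln^2|\nu|}\quad(\nu\to0),\qquad\Phi_m(\eta)\sim\frac{|\zeta|^2}{2\kappa\ln(1/\eta)}\quad(\eta\to0).\tag{16}$$

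*(b) On a Dirac lattice with $\zeta=0$, the density is $O(|\nu|)$, and it differs from the Gaussian one by $O(|\nu|^3)$.*

*(c) If $f$ has no zeros, $m$ contains the line $Z\delta(\nu)$ with $Z=|\zeta|^2/\langle|f|^{-2}\rangle_{\mathbf k}$.*

The proof is in Appendix B. The origin of the peak is the pair wave function $X=F^{-1}$. It obeys $L_0X=c\cdot1$, which is purely diagonal, so that $LX=0$. The same holds for $X=\tau_zF^{-1}$ in the interband channel. These are the analogs of the vacancy zero mode [11], and their overlaps with the probe are given by $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Their squared norm $\langle|f|^{-2}\rangle_{\mathbf k}$ diverges logarithmically on a Dirac lattice.

The peak is present in the many-body problem. In case (a), take $\eta_\epsilon=\epsilon\ln^2(1/\epsilon)$. The error in Eq. (13) is then $O(\ln^{-2}\epsilon)$, and so

$$\Phi_M(\eta_\epsilon)=\frac{|\zeta|^2+o(1)}{2\kappa\ln(U/J)}\qquad(J/U\to0).\tag{17}$$

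The broadened spectrum at $\omega=U$ equals $\Phi_M/(\pi\eta_\epsilon)$. It therefore *grows* like $(U/J)/\ln^3(U/J)$, while the total weight stays bounded. The first term of Eq. (14) alone would give a value that tends to zero.

### E. Dynamical conductivity

For $v=\partial_{k_a}f$ we have $w_\parallel=\partial_{k_a}|f|$ and $w_\perp=|f|\,\partial_{k_a}\theta$. The function $h_{w_\parallel}$ is the average of a total derivative, so it vanishes. The intraband conductivity therefore has no vertex correction at this order, on any lattice of the form (4).

For the lattices (5), $f$ is even in $k_x$. Hence for $a=x$ the function $w_\perp$ is odd, and $h_{w_\perp}=0$ as well. Theorem 1 then shows that the Gaussian form of $\sigma_{xx}$ used in Ref. [8] is asymptotically exact.

The dominance of interband transitions found there can be quantified. Around a Dirac point $\mathbf K$, the averages of $w_\parallel^2$ and $w_\perp^2$ over $\theta$ both tend to $|v(\mathbf K)|^2/2$. The scaling in Eq. (10) then gives, for all three lattices,

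$$\lim_{\nu\to0}\frac{m_{\rm inter}(\nu)}{m_{\rm intra}(\nu)}=(2n+1)^2 .\tag{18}$$

The other direction behaves differently. In general $\zeta=i\langle\partial_{k_a}\theta\rangle_{\mathbf k}$. Up to a constant factor this is the mean Berry connection, that is, an averaged Zak phase [13].

To evaluate it, note that the average of $\lambda e^{-ik_y}/f^{\rm bw}$ over $k_y$ is $1$ if $|2\cos k_x|<\lambda$ and $0$ otherwise. Its full average is thus

$$q=\frac2\pi\arcsin\frac\lambda2\quad(\lambda\le2),\qquad q=1\quad(\lambda\ge2).$$

This quantity is also known as a bond probability of the dimer model [14]. A linear change of $\mathbf k$ gives the same value for $\lambda e^{-ik_y}/f^{\rm hc}$. Differentiating Eq. (5), we obtain for $\sigma_{yy}$

$$\zeta^{\rm bw}=-iq,\qquad\zeta^{\rm hc}=\frac i2(1-3q).\tag{19}$$

The brick-wall Dirac points lie at $(k_x,k_y)=(\pm\frac\pi2(1-q),\pi)$, so $\zeta$ depends linearly on their position.

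At $\lambda=1$ we have $q=1/3$. The honeycomb lattice then keeps its dip, while the brick-wall lattice has

$$m(\nu)\sim\frac{\sqrt3\,\pi}{36\,|\nu|\ln^2|\nu|}.\tag{20}$$

The two geometries differ only slightly in $\sigma_{xx}$ [8], but in $\sigma_{yy}$ one has a dip and the other a divergence. Any anisotropy $\lambda\neq1$ in the Dirac range switches the peak on in the honeycomb lattice too.

### F. Isotropic energy absorption rate

The total interband weight in Eq. (10) is $\langle w_\perp^2\rangle_{\mathbf k}$. It vanishes if and only if $v\bar f$ is real for all $\mathbf k$. This is the case for $v=f$, so the selection rule of Ref. [8] remains true with the vertex corrections included.

The line shape, however, changes completely. For $w=|f|$ we have $h_w=zg-1$, and the first term of Eq. (11) is $z(zg-1)$. Hence

$$G_{|f|}(z)=z-\frac1{g(z)} .\tag{21}$$

In the sense of Theorem 1, the continuous part of the spectrum is

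$$S(\omega)\simeq\frac{\pi n(n+1)}{(2n+1)J}\,\frac{\rho(E)}{|g(E+i0)|^2},\qquad E=\frac{\omega-U}{(2n+1)J}.\tag{22}$$

The Gaussian theory has $E^2\rho(E)$ in place of $\rho/|g|^2$, and on a Dirac lattice this vanishes as $|E|^3$.

As a check, consider chains, for which $f=2\cos k$ and $g=(z^2-4)^{-1/2}$. Equation (22) becomes the semicircle of Ref. [9], and for $n=1$ it agrees with Eq. (19) of Ref. [10], including the prefactor.

Since $\zeta=1$ for this probe, *every* Dirac lattice has a peak at $\omega=U$. Its form can be tuned as follows.

| Lattice | Spectrum near $\omega=U$ |
|---|---|
| staggered flux | $m(\nu)\sim\pi\sin(\phi/2)\,/\,(\lvert\nu\rvert\ln^2\lvert\nu\rvert)$ |
| hc or bw, $0<\lambda<2$ | $m(\nu)\sim\pi\lambda\sqrt{4-\lambda^2}\,/\,(4\lvert\nu\rvert\ln^2\lvert\nu\rvert)$ |
| hc or bw, $\lambda=2$ | $\Phi_m(\eta)$ is of order $\eta^{1/2}$ |
| hc or bw, $\lambda>2$ | $m=\lambda\sqrt{\lambda^2-4}\;\delta(\nu)$ for $\lvert\nu\rvert<c(\lambda-2)$ |

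The first two rows follow from Eqs. (7) and (16).

For the third row, Eq. (21) gives $\Phi_m(\eta)=1/\Gamma(\eta/c)-(\eta/c)^2$. Near the merged point, $|f|^2$ is comparable to $x^4+y^2$ in local coordinates, so $\Gamma(\eta)$ is of order $\eta^{-1/2}$.

For the last row, averaging first over $k_y$ gives

$$\langle|f|^{-2}\rangle_{\mathbf k}=\Big\langle\frac1{\lambda^2-4\cos^2k_x}\Big\rangle_{\mathbf k}=\frac1{\lambda\sqrt{\lambda^2-4}},$$

and $z=0$ is the only zero of $g$ in the gap. The line carries the fraction $\lambda\sqrt{\lambda^2-4}/(\lambda^2+2)$ of the total weight. It lies in a range where the Gaussian theory gives no absorption at all.

## III. SUMMARY

We have obtained the strong-coupling response of the bosonic MI on two-sublattice lattices in closed form, Eqs. (10) and (11). We have proved that it holds for the full BHM with an error of optimal order, uniformly in the system size.

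Two predictions of the Gaussian theory are confirmed in this limit: the interband selection rule, and $\sigma_{xx}$ on the honeycomb, brick-wall and staggered flux lattices. The vanishing of the response at $\omega=U$ holds on a Dirac lattice only if $\langle v/f\rangle_{\mathbf k}=0$. Otherwise the particle-hole constraint produces a peak there, which can be tuned by the probe, the flux and the position of the Dirac points.

The divergence belongs to the limiting spectrum. At finite $J/U$ we have established the growth (17), but we have not determined the shape of the peak on the scale $J^2/U$. We have also not evaluated the constants $C$ and $\epsilon_0$, and our results do not apply near the superfluid transition.

## APPENDIX

### A. Proof of Theorem 1

We set $U=1$. The letter $C$ denotes constants that depend only on $n$, $t$ and $v$. The state $|0\rangle$ has $n$ bosons on every site, and $\langle\cdot\rangle_0$ is the expectation in it. The case $\Theta=0$ is the limit $\Theta\to0$ at fixed $N$.

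The proof combines a first-order strong-coupling transformation [15] with the double-commutator form familiar from the equation-of-motion method [16]. This form involves only local expectation values, so no gap or clustering estimate is needed.

**1. Local terms.** A *local term* is an operator $Z$ on a set $\Lambda$ of at most $C$ sites, not necessarily adjacent. We require that it conserves the number $N_\Lambda$ of bosons in $\Lambda$ and changes each occupation by at most $C$. It has *degree* $r$ if $\|(1+N_\Lambda)^{-r}Z\|\le C$. We use three rules.

- Degrees add under products, and a hopping term has degree 1.
- Commutation with $D$ raises the degree by at most 1. Indeed, $Z$ has boundedly many components with definite changes of the occupations. On each of them, the commutator multiplies by an affine function of the $n_i$.
- If $Z$ is of finite rank on $\Lambda$, its commutator with a hopping term has degree $1/2$. This is because at most one boson operator acts outside $\Lambda$.

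Let $P$ project on $n_i=n$ for all $i\in\Lambda$, and let $Q=1-P$. We call $Z$ *null* if $PZ=ZP=0$. Products of null terms are null, and so are their commutators with $D$.

Consider a translation-invariant state with $d=\langle D\rangle/N$. We have $Q(1+N_\Lambda)^2\le C\sum_{i\in\Lambda}(n_i-n)^2$. Splitting a term $Z$ of degree 2 into $PZP+PZQ+QZP+QZQ$ therefore gives

$$|\langle Z\rangle-\langle Z\rangle_0|\le C(\sqrt d+d),\qquad|\langle Z\rangle|\le Cd\ \text{ if $Z$ is null}.\tag{A1}$$

**2. Transformation of the Hamiltonian.** Put $\alpha=\sqrt{n(n+1)}$ and

$$a_{ij}=|n+1,n-1\rangle\langle n,n|_{ij},\qquad A(X)=\sum_{i\ne j}X_{ij}a_{ij}.$$

Then $[D,A(X)]=A(X)$, and

$$T=\alpha[A(t)+A(t)^\dagger]+T_0,\qquad V=\alpha[A(v)+A(v)^\dagger]+V_0,\tag{A2}$$

where every bond term of $T_0$ and $V_0$ is null.

For a bond $b=\{i,j\}$ let $u_b=\alpha(t_{ij}a_{ij}+t_{ji}a_{ji}-{\rm h.c.})$. Bonds with the same vector $\boldsymbol\delta$ are disjoint. Hence

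$$W=\prod_{\boldsymbol\delta}\ \prod_{b\text{ of type }\boldsymbol\delta}e^{\epsilon u_b}$$

is a translation-invariant unitary circuit of bounded depth. Each $u_b$ has finite rank on its bond. Its commutators with the terms of $D$ are therefore bounded, and those with the terms of $T$ have degree $1/2$.

We have $[\sum_bu_b,D]=-\alpha[A(t)+A(t)^\dagger]$. Taylor's formula, applied layer by layer, gives

$$H'=WHW^\dagger=D+\epsilon T_0+\epsilon^2Y.\tag{A3}$$

Here $Y$ is a translation-invariant sum of finite-range terms of degree $1/2$, uniformly in $\epsilon\le1$.

**3. Density of defects.** Let $d'=\langle D\rangle/N$ in the Gibbs state of $H'$, and let $\mathcal S$ be the entropy of this state. Comparing its free energy with that of $|0\rangle$ gives

$$\langle D\rangle+\epsilon\langle T_0\rangle+\epsilon^2(\langle Y\rangle-\langle Y\rangle_0)\le\Theta\mathcal S .$$

The Gibbs variational inequality for $D/2$ and the assumption on $\Theta$ give

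$$\Theta\mathcal S\le\tfrac12\langle D\rangle+N\Theta\ln\sum_{l\in\mathbb Z}e^{-l^2/4\Theta}\le\tfrac12\langle D\rangle+CN\epsilon^4 .$$

By Eq. (A1), $d'/2\le C\epsilon d'+C\epsilon^2(\sqrt{d'}+d')+C\epsilon^4$. The same argument for $H=D+\epsilon T$ gives $d/2\le C\epsilon(\sqrt d+d)+C\epsilon^4$ in the Gibbs state of $H$. For small $\epsilon$ it follows that

$$d'\le C\epsilon^4,\qquad d\le C\epsilon^2.\tag{A4}$$

**4. An inner product on operators.** For number-conserving operators define

$$(O,O')=\frac1N\langle[O^\dagger,[H,O']]\rangle=\frac1N\sum_{a,b}(p_a-p_b)(E_b-E_a)\,\overline{O_{ba}}\,O'_{ba}.\tag{A5}$$

This form is nonnegative, and $\|\cdot\|$ now denotes its seminorm. The map $\mathcal L=[H,\cdot\,]$ is self-adjoint for it. Taking the adjoint of an operator preserves the seminorm and reverses the sign of $\mathcal L$. By Eqs. (2) and (3), the spectral measure of $\mathcal L$ in the vector $V$, restricted to $\omega>0$, is $\alpha^2M$.

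We first estimate $\|V_0\|$. The local terms of $[V_0,[H,V_0]]$ have degree 2. For the parts without any $a_{ij}$ or $a_{ij}^\dagger$, this is because commutators with quadratic operators do not raise the order of a polynomial in $b,b^\dagger$. For the other parts it follows from the rules above and $[D,a_{ij}]=a_{ij}$.

The terms coming from $D$ are null. Those coming from $\epsilon T$ have zero expectation in $|0\rangle$, because each product begins or ends with a null factor. Equations (A1) and (A4) give

$$\|V_0\|^2\le C\big(d+\epsilon\sqrt d\,\big)\le C\epsilon^2.\tag{A6}$$

From here on, $(\cdot,\cdot)$ and $\mathcal L$ refer to $H'$ and its Gibbs state. The probe becomes $V'=WVW^\dagger$.

**5. Estimates for pair operators.** A *pair family* is a linear map $O(X)=\sum_{i\neq j}X_{ij}O_{ij}$ with two properties.

- Each $O_{ij}$ is a local term of degree $1/2$, supported in the balls of a fixed radius around $i$ and $j$.
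- Conjugation by $e^{i\sum_l\xi_ln_l}$ multiplies $O_{ij}$ by $e^{i(\xi_i-\xi_j)}$ whenever $\xi$ is constant on each of the two balls.

Let $|X|_2^2=\langle X,X\rangle$. Let $|X|_1$ be the largest sum of absolute values in a row or column of $X$.

**Lemma.** *For pair families $O$ and $O'$,*

$$(O(X),O'(X'))=\frac1N\langle[O(X)^\dagger,[D,O'(X')]]\rangle_0+O\big(\epsilon|X|_2|X'|_2+\epsilon^2|X|_1|X'|_1\big),\tag{A7}$$

*and the first term is bounded by $C|X|_2|X'|_2$. In particular,*

$$\|O(X)\|\le C(|X|_2+\epsilon|X|_1).\tag{A8}$$

*If all $O_{ij}$ are null, then*

$$\|O(X)\|\le C\epsilon^2|X|_1.\tag{A9}$$

*Proof.* Expand $[O(X)^\dagger,[H',O'(X')]]$ in local terms. They all have degree 2. A term is nonzero only if $i$ or $j$ is within a bounded distance of $k$ or $l$, where $(i,j)$ and $(k,l)$ are the indices of $X$ and $X'$. The coefficients therefore have absolute sum at most $CN|X|_1|X'|_1$.

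By Eqs. (A1) and (A4), we may drop $\epsilon^2Y$ and replace $\langle\cdot\rangle$ by $\langle\cdot\rangle_0$ at a cost $C\epsilon^2|X|_1|X'|_1$.

It remains to consider the bounded numbers

$$\mathcal K_{ij,kl}=\langle[O_{ij}^\dagger,[H_*,O'_{kl}]]\rangle_0,\qquad H_*=D\text{ or }T_0 .$$

The operator inside is supported in balls of a fixed radius around $i,j,k,l$. Give these points the charges $-1,+1,+1,-1$, and join them into clusters when their balls intersect. The expectation in $|0\rangle$ is invariant under phase rotations that are constant on each cluster. Thus $\mathcal K_{ij,kl}=0$ unless every cluster is neutral.

If the clusters are $\{i,j\}$ and $\{k,l\}$, the commutator vanishes. In the remaining cases, $k$ is within a bounded distance of $i$, and $l$ of $j$. Each row and column of $\mathcal K$ therefore has boundedly many nonzero entries, and its quadratic form is at most $CN|X|_2|X'|_2$. This proves Eqs. (A7) and (A8).

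For a null family, the terms from $D$ and $T_0$ are null and contribute $O(d')$ each. The terms from $\epsilon^2Y$ have zero expectation in $|0\rangle$ and contribute $O(\epsilon^2\sqrt{d'})$ each. Both are $O(\epsilon^4)$, which proves Eq. (A9). ∎

**6. Equation of motion.** Let $T_{0,b}$ be a bond term of $T_0$, and let $Z=[T_{0,b},a_{ij}]$. Since $PT_{0,b}=Pa_{ij}=0$, we have $PZ=0$, so $ZQ$ is null. Also $ZP=T_{0,b}\,a_{ij}P$, which we evaluate directly.

For $b=\{i,k\}$ with $k\neq j$,

$$ZP=(n+1)t_{ki}\,a_{kj}P+\sqrt{n(n+2)}\;t_{ik}\,|n+2,n-1,n-1\rangle\langle n,n,n|_{ijk}.$$

For $b=\{j,k\}$ with $k\ne i$,

$$ZP=n\,t_{jk}\,a_{ik}P+\sqrt{n^2-1}\;t_{kj}\,|n+1,n-2,n+1\rangle\langle n,n,n|_{ijk}.$$

For $b=\{i,j\}$,

$$ZP=\sqrt{(n+2)(n-1)}\;t_{ij}\,|n+2,n-2\rangle\langle n,n|_{ij}.$$

The operators $a_{kj}P$ and $a_{ik}P$ differ from $a_{kj}$ and $a_{ik}$ by null terms. The explicit three-site terms raise $D$ by 3, and the two-site term raises it by 4. Summing over bonds gives

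$$[T_0,A(X)]=A(LX)+B_3(X)+B_4(X)+\mathcal N(X).\tag{A10}$$

Here $L$ is the operator (8), and $\mathcal N$ is a null pair family. The pair families $B_r$ consist of finite-rank terms and satisfy $[D,B_r]=rB_r$.

Put $B=B_3/2+B_4/3$ and $\tilde A=A-\epsilon B$. The terms $B_3$ and $B_4$ then cancel at order $\epsilon$:

$$(\mathcal L-1)\tilde A(X)=\epsilon\tilde A(LX)+\epsilon\,\mathcal N(X)+\epsilon^2R(X),\tag{A11}$$

$$R(X)=[Y,\tilde A(X)]-[T_0,B(X)]+B(LX).$$

By the rules of step 1, $R$ is again a pair family.

**7. Time evolution.** Let $X_s=e^{isL}v$, so that $|X_s|_2=|v|_2$. We claim that

$$|X_s|_1\le C(1+|s|).\tag{A12}$$

The operator $L$ is bounded for $|\cdot|_1$, and it increases the range of a matrix by a bounded amount. Hence entries at distance larger than $C(1+|s|)$ from the diagonal come only from the tail of the exponential series, and their sum in each row or column is at most $C$. In two dimensions, each row or column has at most $C(1+|s|)^2$ other entries. By translation invariance, its squared $\ell^2$ norm is at most $2|X_s|_2^2$. The Cauchy-Schwarz inequality gives Eq. (A12).

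The group $\mathcal U_s=e^{is(\mathcal L-1)/\epsilon}$ is isometric. By Eq. (A11),

$$\frac{d}{ds}\,\mathcal U_{-s}\tilde A(X_s)=-i\,\mathcal U_{-s}\big[\mathcal N(X_s)+\epsilon R(X_s)\big].$$

Equations (A8), (A9) and (A12) bound the right-hand side by $C[\epsilon+\epsilon^2(1+|s|)]$. For $\epsilon(1+|s|)\le1$, integration gives

$$\|\mathcal U_s\tilde A(v)-\tilde A(X_s)\|\le C\epsilon(1+|s|).$$

We also have $N^{-1}\langle[A(v)^\dagger,[D,A(X)]]\rangle_0=\langle v,X\rangle$. Equation (A7) therefore yields

$$(\tilde A(v),\mathcal U_s\tilde A(v))=\langle v,e^{isL}v\rangle+O\big(\epsilon(1+|s|)\big).\tag{A13}$$

**8. Return to the probe.** The difference $WA(v)W^\dagger-\tilde A(v)$ is $\epsilon$ times a pair family evaluated at $v$. Equations (A2), (A6) and (A8) give

$$\|V'-\alpha\tilde A(v)-\alpha\tilde A(v)^\dagger\|\le C\epsilon .$$

Let $\Pi$ be the spectral projection of $\mathcal L$ on $\omega>0$. Equation (A11) gives $\|(\mathcal L-1)\tilde A(v)\|\le C\epsilon$. Hence both $\|(1-\Pi)\tilde A(v)\|$ and $\|\Pi\tilde A(v)^\dagger\|$ are at most $C\epsilon$. It follows that $\|\Pi V'-\alpha\tilde A(v)\|\le C\epsilon$, and so

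$$\int e^{is\nu}M(d\nu)=\alpha^{-2}(\Pi V',\mathcal U_s\Pi V')=(\tilde A(v),\mathcal U_s\tilde A(v))+O(\epsilon).$$

Together with Eq. (A13), this proves Eq. (12) for $\epsilon(1+|s|)\le1$. The case $s=0$ bounds the total mass of $M$, so Eq. (12) holds trivially for larger $|s|$. ∎

### B. Proof of Proposition 2

Fix a channel $w$ and put $\zeta_w=\langle w/|f|\rangle_{\mathbf k}$. By Eq. (9), $\zeta=\zeta_{w_\parallel}+i\zeta_{w_\perp}$. For $E>0$ let $\rho_j(E)=\langle w^j\delta(E-|f|)\rangle_{\mathbf k}$.

Near each Dirac point, $\operatorname{Re}f$ and $\operatorname{Im}f$ are analytic coordinates. Write $f=Ee^{i\theta}$ and integrate over $\theta$. The functions $\rho_j$ are then analytic for small $E\geq0$, and

$$\rho_0=2\kappa E+O(E^3),\qquad\rho_1=O(E^2),\qquad\rho_2=O(E).$$

The linear term of $\rho_1$ is absent because $v(\mathbf K)e^{-i\theta}$ has zero angular mean.

We insert these expansions in

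$$g(z)=\int_0^\infty\frac{z\,\rho_0(E')\,dE'}{z^2-E'^2},\qquad h_w(z)=-\zeta_w+\int_0^\infty\frac{z^2\rho_1(E')\,dE'}{E'(z^2-E'^2)} .$$

At $z=E+i0$, with $E\to0^+$, this gives

$$\operatorname{Re}g=2\kappa E\ln E+O(E),\qquad\operatorname{Im}g=-\pi\kappa E+O(E^3),$$

$$\operatorname{Re}h_w=-\zeta_w+O(E^2|\ln E|),\qquad\operatorname{Im}h_w=O(E^2).$$

Consequently $\operatorname{Im}(1/g)\sim\pi/(4\kappa E\ln^2E)$ and $\operatorname{Re}(1/g)=O(1/|E\ln E|)$.

The density in this channel is

$$-\frac1\pi\operatorname{Im}G_w=\frac{\rho_2}2+\frac1\pi\operatorname{Im}\frac{h_w^2}{g}.$$

If $\zeta_w\neq0$, it is asymptotic to $\zeta_w^2/(4\kappa E\ln^2E)$. If $\zeta_w=0$, the second term is $O(E^3)$. The rescaling by $c$ in Eq. (10) does not change the leading singularity. Adding the two channels gives the statements on the density in (a) and (b).

Now consider Eq. (14) on a Dirac lattice. The first term is $O(\eta^2|\ln\eta|)$, and $\Gamma(\eta)=2\kappa\ln(1/\eta)+O(1)$. The remaining average tends to $\zeta_w$, because $1/|f|$ is integrable. This gives the second part of Eq. (16), and it shows that $m$ has no atom at $\nu=0$.

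If $f$ has no zeros, $\Gamma(0)=\langle|f|^{-2}\rangle_{\mathbf k}$ is finite. The weight of the atom is $\lim_{\eta\to0}\Phi_m(\eta)=|\zeta|^2/\Gamma(0)$, which proves (c). ∎
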